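\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{weyl}{Weyl's inequality}
\newtheorem*{contvar}{Continuous variational inequality}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Variational estimates for polynomial averages]
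{A short proof of the variational estimates\\ for polynomial averages in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the $r$-variations of the averages along an integer-valued polynomial mapping are bounded on $\ell^p$, uniformly in the coefficients. Mirek and Trojan proved this for $1<p<\infty$ and $r>\max\{p,p/(p-1)\}$. Our argument reaches the full range $r>2$ of Mirek, Stein and Trojan. It quotes neither Bourgain's restricted maximal inequality nor the Ionescu--Wainger multiplier theorem. What is needed of the latter is proved from scratch by Poisson summation, Lagrange interpolation and H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{bou1,bou2,bou} proved that Birkhoff's ergodic theorem survives when the orbit is sampled along the values of an integer polynomial, provided that the function lies in $L^p$ for some $p>1$. For $p=1$ this fails already along the squares \cite{BM}. Here we give a short proof of the quantitative, higher dimensional form of Bourgain's theorem.

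Let $T_1,\ldots,T_{d_0}$ be commuting invertible measure preserving maps of a $\sigma$-finite measure space $(X,\mu)$, and write $T^v=T_1^{v_1}\cdots T_{d_0}^{v_{d_0}}$. Suppose that the components of $\calP:\ZZ^k\to\ZZ^{d_0}$ are integer-valued polynomials of degree at most $D$ which vanish at the origin. With $\NN_N=\{1,\ldots,N\}$, put
\[
A_N^\calP f(x)=N^{-k}\sum_{y\in\NN_N^k}f\big(T^{\calP(y)}x\big).
\]
For complex numbers $(a_j:j\in I)$, where $I\subseteq\RR$, let
\[
V_r(a_j:j\in I)=\sup_{j_0<\cdots<j_m}\Big(\sum_{i=1}^m|a_{j_i}-a_{j_{i-1}}|^r\Big)^{1/r},
\]
the supremum running over all finite increasing sequences in $I$. We also use the norm
$\calV_r(a_j:j\in I)=\sup_{j\in I}|a_j|+V_r(a_j:j\in I)$.

\begin{maintheorem}\label{thm:A}
Let $p\in(1,\infty)$ and $r\in(2,\infty)$. Then every $f\in L^p(X,\mu)$ satisfies
\begin{equation}\label{eq:A}
\big\|\calV_r\big(A_N^\calP f:N\in\NN\big)\big\|_{L^p}\le C\|f\|_{L^p},
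\end{equation}
where $C$ depends only on $p,r,k$ and $D$. In particular, $A_N^\calP f$ converges almost everywhere to a function in $L^p(X,\mu)$.
\end{maintheorem}

Theorem \ref{thm:A} follows by transference from the case of the shifts on $\ZZ^{d_0}$, in which the averages become
\[
M_N^\calP f(x)=N^{-k}\sum_{y\in\NN_N^k}f\big(x-\calP(y)\big).
\]

\begin{maintheorem}\label{thm:B}
Let $p\in(1,\infty)$ and $r\in(2,\infty)$. Then every $f\in\ell^p(\ZZ^{d_0})$ satisfies
\begin{equation}\label{eq:B}
\big\|\calV_r\big(M_N^\calP f:N\in\NN\big)\big\|_{\ell^p}\le C\|f\|_{\ell^p},
\end{equation}
where $C$ depends only on $p,r,k$ and $D$, and not on the coefficients of $\calP$.
\end{maintheorem}

Since $\calV_r$ dominates the supremum, \eqref{eq:B} contains the maximal theorem for $M_N^\calP$, which therefore needs no separate proof.

For $r>\max\{p,p/(p-1)\}$, Theorem \ref{thm:B} is the main result of Mirek and Trojan \cite[Theorem C]{MT}, who extended the one dimensional estimates of Krause \cite{K}. The range $r>2$ is due to Mirek, Stein and Trojan \cite{MST}; see also \cite{ZK}. The main obstacle in both ranges is that the multiplier of $M_N^\calP$ is concentrated near a growing family of fractions, whose common denominator is much larger than $N$. For $p\ne2$ two ways around this are known.

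The first is Bourgain's. One proves the $\ell^2$ estimates, then a restricted $\ell^p$ maximal inequality with logarithmic loss, by induction on moments and with a hierarchy of major arc approximations, and then interpolates. This is the route of \cite{MT}, and it gives $r>\max\{p,p/(p-1)\}$. Song \cite{Song} has recently carried it out on nilpotent groups.

The second rests on the multiplier theorem of Ionescu and Wainger \cite{IW}. It is followed in \cite{MST,MSZ3} and, most economically, by Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}. They deduce the ergodic theorem quickly after establishing weighted and seminorm versions of the multiplier theorem. On this route the work lies in the multiplier theorem itself. Its proofs \cite{IW,MSZ3,Pierce,Tao} share a common plan: superorthogonality coming from the denominators, a combinatorial nonconcentration estimate, a second orthogonality coming from the numerators, and a square function estimate.

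Our purpose is to show that all four steps can be avoided. Let $p$ be even, and let $U$ be a smooth projection of $f$ onto the frequencies near fractions whose denominators have at most $w$ prime factors. Then $\|U\|_{\ell^p}^p$ is the pairing of $f$ with the projection of $U^{p-1}$. The denominators present in $U^{p-1}$ have at most $pw$ prime factors. On such functions the projection agrees with a signed average of translations, of total mass $O(11^{pw})$. These are translations of a group larger than the lattice, but Poisson summation shows that they preserve the $\ell^p$ norm of $U$. H\"older's inequality now gives $\|U\|_{\ell^p}\lesssim 11^{pw}\|f\|_{\ell^p}$. As an integer $q$ has only $o(\log q)$ distinct prime factors, the decay of the Gaussian sums absorbs this loss.

This argument proves Theorem \ref{thm:sampling} below and is, to our knowledge, new. The statement of Theorem \ref{thm:sampling} is not new: it is essentially a case of Tao's adelic form of the Ionescu--Wainger theorem \cite[Theorems 1.6 and 1.7]{Tao}. The other ideas have the following sources.
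\begin{itemize}
\item The adelic language, and the fact that sampling is an $L^2$ isometry in the absence of aliasing, come from \cite{KMT,Tao}. The spectrum of a product of major arc functions was already exploited in \cite{bou}.
\item Isolating low degrees by a signed combination of noise operators is familiar on the discrete cube, where it underlies Figiel's bound for the Rademacher projection; see \cite{MS,EI}.
\item The decomposition according to the size of the denominators, and the division into small and large cubes, follow \cite{bou,MT,MST}. Large cubes are treated as in the sampling principle of \cite{MSW}.
\item Short variations are handled by the subexponential scales of \cite{ZK,MSZ3}.
\end{itemize}

Apart from textbook facts we quote three results, all stated in Section \ref{sec2}: Weyl's inequality, van der Corput's estimate, and the variational inequality for the continuous averages on $\RR^d$. All three are also inputs in \cite{MT}. We do not recover the endpoint jump inequality of \cite{MSZ3}. Section \ref{sec3} contains the approximation of the multiplier and the sampling estimates, and Section \ref{sec4} completes the proof.

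\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ may depend on $k$, $D$ and the exponents $p,r,\eps,\tau$, but not on the functions or on $N,j,s$. Let $\NN_0=\NN\cup\{0\}$ and $e(t)=e^{2\pi it}$. For a vector, $|x|$ is the maximum norm; for a multi-index, $|\gamma|$ is the sum of the entries. The denominator $q(\theta)$ of a point $\theta$ of $\QQ^d$ or $(\QQ/\ZZ)^d$ is the least $q\in\NN$ with $q\theta\in\ZZ^d$. The number of distinct primes dividing $q$ is $\omega(q)$, and $\omega(\theta)=\omega(q(\theta))$.

Fourier transforms are taken with the positive sign, so that $\hat f(\xi)=\sum_n f(n)e(\xi\cdot n)$ on $\ZZ^d$. We fix a smooth even $\eta:\RR^d\to[0,1]$ with $\eta(\xi)=1$ for $|\xi|\le1$ and $\eta(\xi)=0$ for $|\xi|\ge2$. Its inverse Fourier transform is $\check\eta$.

\section{Preliminaries}\label{sec2}

\subsection{Variational norm}
The norm $\calV_r$ is non-increasing in $r$ and is at most $3\sum_j|a_j|$. If a sequence defined on an interval of integers is extended by zero, its $\calV_r$ norm grows at most threefold. Hence, if the index set is cut into two intervals, the norm is at most three times the sum of the norms of the pieces.

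The next lemma says that for $r$ near $2$ the norm $\calV_r$ is almost Euclidean. It is a form of the Rademacher--Menshov argument, which was applied to variations in \cite{LL,MT}.

\begin{lemma}\label{lem:hilbert}
For each $J\in\NN$ there is a Hilbert space norm $\|\cdot\|_\calH$ on $\CC^J$ such that for all $r\ge2$ and $a\in\CC^J$
\[
\calV_r(a)\lesssim\|a\|_\calH\lesssim J^{1/2-1/r}\log(2J)\,\calV_r(a).
\]
\end{lemma}

\begin{proof}
Write $a=(a_0,\ldots,a_{J-1})$. Let $\mathcal I$ be the family of intervals $[u,v)=[m2^i,(m+1)2^i)$ with $m,i\in\NN_0$ and $v<J$. At most $n=1+\lfloor\log_2J\rfloor$ lengths occur. Set
\[
\|a\|_\calH^2=|a_0|^2+n\sum_{[u,v)\in\mathcal I}|a_v-a_u|^2.
\]
Any interval $[u,v)$ with integer endpoints $0\le u<v<J$ is the disjoint union of the maximal members of $\mathcal I$ inside it, and there are at most two of these of each length. The Cauchy--Schwarz inequality therefore gives $V_2(a)^2\le2\|a\|_\calH^2$. This proves the first bound, as $\calV_r(a)\le|a_0|+2V_2(a)$.

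The members of $\mathcal I$ of a given length are disjoint and fewer than $J$. By H\"older's inequality they contribute at most $J^{1-2/r}V_r(a)^2$ to the sum, which gives the second bound.
\end{proof}

\subsection{Lifting lemma}
Let $\Gamma=\{\gamma\in\NN_0^k:1\le|\gamma|\le D\}$ and $d=\#\Gamma$. We index the coordinates of $\RR^d$ by $\Gamma$ and set
\[
\calQ(y)=(y^\gamma:\gamma\in\Gamma),\qquad N^A\xi=\big(N^{|\gamma|}\xi_\gamma:\gamma\in\Gamma\big).
\]

\begin{lemma}\label{lem:lift}
If \eqref{eq:B} holds for $\calQ$, then \eqref{eq:A} and \eqref{eq:B} hold for every $\calP$, with the same constant.
\end{lemma}

\begin{proof}
We first recall Calder\'on's argument \cite{C} that \eqref{eq:B} implies \eqref{eq:A} for the same mapping. Fix $N^*,R\in\NN$, let $h=\max\{|\calP(y)|:y\in\NN_{N^*}^k\}$, and put $F_x(v)=f(T^{-v}x)\one_{\{|v|\le R+h\}}$. Then $M_N^\calP F_x(v)=A_N^\calP f(T^{-v}x)$ for $|v|\le R$ and $N\le N^*$. Applying \eqref{eq:B} to $F_x$ and integrating the $p$th power in $x$, we get
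\[
(2R+1)^{d_0}\big\|\calV_r(A_N^\calP f:N\le N^*)\big\|_{L^p}^p\le C^p(2R+2h+1)^{d_0}\|f\|_{L^p}^p.
\]
Let $R\to\infty$ and then $N^*\to\infty$.

In particular, \eqref{eq:A} holds for $\calQ$. Now write $\calP=L\calQ$ with a matrix $L$, whose entries need not be integers. Let $\ZZ^d$ act by $T^vx=x-Lv$ on the countable group $X=\ZZ^{d_0}+L\ZZ^d$ with counting measure. If $f\in\ell^p(\ZZ^{d_0})$ is extended by zero to $X$, then $A_N^\calQ f=M_N^\calP f$ on $\ZZ^{d_0}$. This gives \eqref{eq:B} for $\calP$, and hence \eqref{eq:A}.
\end{proof}

From now on $M_N=M_N^\calQ$.

\subsection{Exponential sums}
The multiplier of $M_N$, its continuous analogue and the Gaussian sums are
\[
m_N(\xi)=N^{-k}\sum_{y\in\NN_N^k}e\big(\xi\cdot\calQ(y)\big),\qquad
\Phi_N(\xi)=\int_{[0,1]^k}e\big(\xi\cdot\calQ(Ny)\big)\,dy,
\]
and $G(\theta)=m_{q(\theta)}(\theta)$. Van der Corput's estimate \cite[Proposition 2.1]{SW2} states that
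\begin{equation}\label{eq:vdc}
|\Phi_N(\xi)|\lesssim|N^A\xi|^{-1/D}.
\end{equation}
For its discrete counterpart see \cite[Proposition 3]{SW1}.

\begin{weyl}
For each $\eps>0$ there is $\delta>0$ with the following property. If $|\xi_\gamma-a/q|\le q^{-2}$ for some $\gamma\in\Gamma$ and coprime integers $a,q$ with $N^\eps\le q\le N^{|\gamma|-\eps}$, then $|m_N(\xi)|\lesssim N^{-\delta}$.
\end{weyl}

Let the \emph{major arcs} $\mathfrak M_N$ consist of those $\xi\in\RR^d$ for which some $\theta\in\QQ^d$ satisfies
\begin{equation}\label{eq:major}
q(\theta)\le N^{1/10}\quad\text{and}\quad|N^A(\xi-\theta)|\le N^{1/10}.
\end{equation}

\begin{lemma}\label{lem:circle}
There is $\delta\in(0,1/D]$, depending only on $k$ and $D$, such that:
\begin{enumerate}
\item[(i)] $|m_N(\xi)|\lesssim N^{-\delta}$ for $\xi\notin\mathfrak M_N$;
\item[(ii)] $|G(\theta)|\lesssim q(\theta)^{-\delta}$ for $\theta\in\QQ^d$;
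\item[(iii)] $m_N(\xi)=G(\theta)\Phi_N(\xi-\theta)+O(N^{-4/5})$ whenever \eqref{eq:major} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eps=1/(10d)$. Dirichlet's principle gives reduced fractions $a_\gamma/q_\gamma$ with $q_\gamma\le N^{|\gamma|-\eps}$ and $|\xi_\gamma-a_\gamma/q_\gamma|\le q_\gamma^{-1}N^{\eps-|\gamma|}\le q_\gamma^{-2}$. If every $q_\gamma$ were less than $N^\eps$, then $\theta=(a_\gamma/q_\gamma)_\gamma$ would satisfy \eqref{eq:major}. So Weyl's inequality applies.

(ii) Suppose $q=q(\theta)>1$ and take $N=q^2$, so that $G(\theta)=m_N(\theta)$. If $q(\theta')\le N^{1/10}$, then $\theta'\ne\theta$ and $|N^A(\theta-\theta')|\ge Nq^{-6/5}>N^{1/10}$. Thus $\theta\notin\mathfrak M_N$ and (i) applies.

(iii) Let $q=q(\theta)$. The cubes $qm+(0,q]^k$, $m\in\ZZ^k$, that lie in $(0,N]^k$ cover all but a proportion $O(q/N)$ of its volume and of its lattice points. The mean of $e(\theta\cdot\calQ(y))$ over the lattice points of each cube is $G(\theta)$. The function $e((\xi-\theta)\cdot\calQ(y))$ has gradient $O(N^{-9/10})$ on $[0,N]^k$, so on each cube it is constant up to $O(N^{-4/5})$.
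\end{proof}

\subsection{Continuous averages}
The following result is due to Jones, Seeger and Wright \cite{JSW} when $\Omega$ is a ball. For the stated form see \cite[Theorem A.1]{MST}, or \cite[Theorem 1.22]{MSZ2}, where the stronger jump inequality is proved.

\begin{contvar}
Let $\Omega\subset\RR^k$ be a bounded open convex set containing the origin, and let $P:\RR^k\to\RR^d$ be a polynomial mapping of degree at most $D$. For $p\in(1,\infty)$ and $r>2$,
\[
\Big\|V_r\Big(\int_\Omega g\big(\cdot-P(ty)\big)\,dy:t>0\Big)\Big\|_{L^p(\RR^d)}\le C\|g\|_{L^p(\RR^d)},
\]
with $C$ independent of $g$ and of the coefficients of $P$.
\end{contvar}

Fix $\tau\in(0,1)$, to be chosen at the end of Section \ref{sec4}, and put
\[
N_j=\big\lfloor2^{j^\tau}\big\rfloor\quad(j\in\NN_0),\qquad
\Psi_N(\xi)=\Phi_N(\xi)\,\eta\big(2N^{1/2}\xi\big).
\]
Note that $\Psi_N$ is supported in $|\xi|\le N^{-1/2}$. Let $B_N$ be the operator on $\RR^d$ with multiplier $\Psi_N$. Its kernel has $L^1$ norm at most $\|\check\eta\|_{L^1}$.

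\begin{lemma}\label{lem:cont}
For $p\in(1,\infty)$ and $r>2$ we have
\[
\big\|\calV_r(B_{N_j}g:j\in\NN_0)\big\|_{L^p(\RR^d)}\lesssim\|g\|_{L^p(\RR^d)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:vdc}, $|\Phi_N-\Psi_N|\lesssim N^{-1/(2D)}$. The operator with this multiplier is uniformly bounded on $L^1$ and $L^\infty$, so its norm on $L^p$ is $O(N^{-c})$ for some $c>0$. This is summable along $(N_j)$, and we may replace $\Psi_N$ by $\Phi_N$. As the supremum is at most the first term plus $V_r$, it remains to justify the continuous variational inequality for $P=\calQ$ and the cube $[0,1]^k$, which has the origin as a corner.

Apply the identity $\one_{(0,1]}(t)=\sum_{n\ge0}(\one_{(-1,1]}-\one_{(-1,1/2]})(2^nt)$ in each variable. It writes the integral over the cube as a sum, with coefficients $\pm2^{-n_1-\cdots-n_k}$, of integrals over the boxes $\prod_i(-1,b_i)$, $b_i\in\{1/2,1\}$, along the mappings $\calQ(2^{-n_1}y_1,\ldots,2^{-n_k}y_k)$. The inequality applies uniformly to these, and the coefficients are summable.
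\end{proof}

\section{Approximating multipliers}\label{sec3}

For $s\in\NN_0$ let $Q_s=\operatorname{lcm}(1,\ldots,2^s)$ and $w_s=\max\{\omega(q):q\le2^s\}$. Define
\[
\Sigma_s=\big\{\theta\in(\QQ/\ZZ)^d:\ q(\theta)\mid Q_s\ \text{ and }\ \omega(\theta)\le w_s\big\},\qquad\Sigma_{-1}=\emptyset.
\]
These sets are finite, symmetric and increasing, and $\Sigma_s$ contains every $\theta$ with $q(\theta)\le2^s$. A product of $w$ distinct primes is at least $(w+1)!$, so
\begin{equation}\label{eq:w}
w_s\le s\qquad\text{and}\qquad w_s/s\to0\ \text{ as } s\to\infty.
\end{equation}
Every prime power dividing $Q_s$ is at most $2^s$, so
\begin{equation}\label{eq:q}
q\mid Q_s\quad\Longrightarrow\quad q\le2^{s\omega(q)}.
\end{equation}

\subsection{$\ell^2$-theory}
Let $s(N)$ be the largest $s\in\NN_0$ with $2^{s^3}\le N^{1/10}$. Set
\[
\nu_N^s(\xi)=\sum_{\theta\in\Sigma_s\setminus\Sigma_{s-1}}G(\theta)\Psi_N(\xi-\theta).
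\]
In this sum $\theta$ runs over all representatives in $\QQ^d$, so that $\nu_N^s$ is periodic.

\begin{proposition}\label{prop:approx}
For all $N\in\NN$ and $\xi\in\RR^d$,
\[
\Big|m_N(\xi)-\sum_{s=0}^{s(N)}\nu_N^s(\xi)\Big|\lesssim2^{-\delta s(N)}.
\]
\end{proposition}

\begin{proof}
Write $t=s(N)$ and let $\nu(\xi)=\sum_{\theta\in\Sigma_t}G(\theta)\Psi_N(\xi-\theta)$ be the sum in question. If $t=0$, both terms are $O(1)$. So let $t\ge1$, whence $N\ge2^{10}$.

By \eqref{eq:w} and \eqref{eq:q}, the denominators in $\Sigma_t$ are at most $2^{t^2}\le N^{1/10}$. Points of $\QQ^d$ with denominators at most $N^{1/10}$ are $N^{-1/5}$-separated, so at most one of them satisfies $\Psi_N(\xi-\theta)\ne0$.

If $\xi\notin\mathfrak M_N$, then $|m_N(\xi)|\lesssim N^{-\delta}$ by Lemma \ref{lem:circle}(i), and $|\nu(\xi)|\lesssim N^{-1/(10D)}$ by \eqref{eq:vdc}. Both are $O(2^{-\delta t})$.

Otherwise let $\theta$ satisfy \eqref{eq:major}. Then $|\xi-\theta|\le N^{-9/10}\le N^{-1/2}/2$, and hence
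\[
\nu(\xi)=\one_{\Sigma_t}(\theta)\,G(\theta)\Phi_N(\xi-\theta).
\]
We conclude by parts (ii) and (iii) of Lemma \ref{lem:circle}, because $\theta\notin\Sigma_t$ forces $q(\theta)>2^t$.
\end{proof}

\subsection{$\ell^p$-theory}
To separate the real and the rational part of a frequency we work on the group
\[
\Ad=\RR^d\times\Zhat^d,\qquad\Zhat=\prod_{l\text{ prime}}\ZZ_l,
\]
where $\ZZ_l$ denotes the $l$-adic integers. Its characters are $(x,y)\mapsto e(\xi\cdot x+\theta\cdot y)$, with $\xi\in\RR^d$ and $\theta\in(\QQ/\ZZ)^d$. We embed $\ZZ^d$ in $\Ad$ by $n\mapsto(n,n)$ and use two measures on $\Ad$:
\begin{itemize}
\item the Haar measure $\lambda$, that is, Lebesgue measure times the Haar probability measure of $\Zhat^d$;
\item the counting measure $\sigma$ on $\ZZ^d$, so that $L^p(\sigma)=\ell^p(\ZZ^d)$.
\end{itemize}
Convolutions and Fourier transforms of functions on $\Ad$ refer to $\lambda$.

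A \emph{test function} is a finite sum $F(x,y)=\sum_\theta F_\theta(x)e(-\theta\cdot y)$ with $\widehat{F_\theta}\in C_c^\infty(\RR^d)$. Its Fourier transform is $\widehat F(\xi,\theta)=\widehat{F_\theta}(\xi)$, and its \emph{spectrum} is the support of $\widehat F$. A product of test functions is a test function, whose spectrum lies in the sum of their spectra. Poisson summation, applied to each $F_\theta$, gives
\begin{equation}\label{eq:poisson}
\int F\,d\sigma=\sum_{\theta\in\QQ^d}\widehat F(-\theta,\theta).
\end{equation}

\begin{lemma}\label{lem:measure}
For integers $1\le w\le n$ there is a signed measure $\rho$ on $\Zhat^d$, of total variation $\|\rho\|\le11^n$, such that
\[
\hat\rho(\theta)=\begin{cases}1&\text{if }\omega(\theta)\le w,\\0&\text{if }w<\omega(\theta)\le n.\end{cases}
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ consider the probability measure $\rho_t=\bigotimes_l\big(t\delta_0+(1-t)\lambda_l\big)$, where $\delta_0$ is the point mass at zero and $\lambda_l$ is the Haar probability measure of $\ZZ_l^d$. The character $\theta$ is non-trivial on $\ZZ_l^d$ exactly when $l\mid q(\theta)$. Hence $\hat\rho_t(\theta)=t^{\omega(\theta)}$, with $0^0=1$.

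For $0\le m\le n$, Lagrange interpolation gives
\[
t^m=\sum_{i=0}^n(i/n)^mL_i(t),\qquad L_i(t)=\prod_{\substack{0\le j\le n\\ j\ne i}}\frac{nt-j}{i-j}.
\]
Let $c_i$ be the sum of the coefficients of $1,t,\ldots,t^w$ in $L_i$. Comparing coefficients, we see that $\sum_ic_i(i/n)^m$ equals $1$ for $m\le w$ and $0$ for $w<m\le n$. So $\rho=\sum_ic_i\rho_{i/n}$ has the required Fourier transform, and
\[
\|\rho\|\le\sum_{i=0}^n|c_i|\le\sum_{i=0}^n\frac{(2n)^n}{i!\,(n-i)!}=\frac{(4n)^n}{n!}\le11^n.\qedhere
\]
\end{proof}

Let $K_s$ be the real, even test function defined by
\[
\widehat{K_s}(\xi,\theta)=\eta\big(2^{s^3}\xi\big)\one_{\Sigma_s}(\theta).
\]
For a measure $\alpha$ on $\Ad$ we write $K_s*(f\alpha)(a)=\int K_s(a-b)f(b)\,d\alpha(b)$. The next theorem is the core of the paper.

\begin{theorem}\label{thm:sampling}
Let $p\in(1,\infty)$, $\eps>0$ and $\alpha,\beta\in\{\lambda,\sigma\}$. For all $s\in\NN_0$ and $f\in L^p(\alpha)$,
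\[
\|K_s*(f\alpha)\|_{L^p(\beta)}\lesssim2^{\eps s}\|f\|_{L^p(\alpha)}.
\]
\end{theorem}

\begin{proof}
Taking adjoints interchanges $\alpha$ and $\beta$. By duality and interpolation we may therefore assume that $p$ is an even integer. For each fixed $s$ the operator is bounded by Schur's test, so we may assume that $s>p$ and that $f$ is real, bounded and compactly supported.

Then $U=K_s*(f\alpha)$ is a real test function. The denominator of a sum of fractions divides the least common multiple of their denominators. Hence the spectra of $U^{p-1}$ and $U^p$ lie in
\[
\mathcal S=\big\{(\xi,\theta):\ |\xi|\le2p\,2^{-s^3},\ \ q(\theta)\mid Q_s,\ \ \omega(\theta)\le pw_s\big\}.
\]

\smallskip
\noindent\textbf{All translates of $U$ have the same norm.}
Suppose that $0\ne\theta\in\QQ^d$, $q(\theta)\mid Q_s$ and $\omega(\theta)\le pw_s$. By \eqref{eq:w}, \eqref{eq:q} and $s>p$,
\[
|\theta|\ge1/q(\theta)\ge2^{-ps^2}>2p\,2^{-s^3}.
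\]
Thus $(-\theta,\theta)\in\mathcal S$ only for $\theta=0$. Translation does not change the spectrum. So when \eqref{eq:poisson} is applied to $U(\cdot-a)^p$, only the term $\theta=0$ remains, and it equals $\int U^p\,d\lambda$. Since $U^p=|U|^p$, we obtain
\begin{equation}\label{eq:iso}
\|U(\cdot-a)\|_{L^p(\sigma)}=\|U(\cdot-a)\|_{L^p(\lambda)}=\|U\|_{L^p(\lambda)}\qquad\text{for every }a\in\Ad.
\end{equation}

\smallskip
\noindent\textbf{Replacing the kernel.}
Take $\rho$ from Lemma \ref{lem:measure} with $w=w_s$ and $n=pw_s$. Let $\kappa$ be the product measure on $\Ad$ with $\hat\kappa(\xi,\theta)=\eta(2^{s^3}\xi)\hat\rho(\theta)$. Then $\hat\kappa=\widehat{K_s}$ on $\mathcal S$, so
\begin{equation}\label{eq:replace}
K_s*U^{p-1}=\kappa*U^{p-1}.
\end{equation}
This holds at every point, as both sides are continuous. Moreover, by \eqref{eq:w},
\[
\|\kappa\|\le\|\check\eta\|_{L^1}11^{pw_s}\lesssim2^{\eps s}.
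\]

\smallskip
\noindent\textbf{Duality.}
We use in turn the evenness of $K_s$, identity \eqref{eq:replace}, and H\"older's inequality together with \eqref{eq:iso}:
\begin{align*}
\|U\|_{L^p(\lambda)}^p&=\int U^{p-1}\cdot K_s*(f\alpha)\,d\lambda=\int f\cdot\big(K_s*U^{p-1}\big)\,d\alpha\\
&=\iint f(b)\,U(b-a)^{p-1}\,d\alpha(b)\,d\kappa(a)
\le\|\kappa\|\,\|f\|_{L^p(\alpha)}\|U\|_{L^p(\lambda)}^{p-1}.
\end{align*}
Hence $\|U\|_{L^p(\beta)}=\|U\|_{L^p(\lambda)}\le\|\kappa\|\,\|f\|_{L^p(\alpha)}$, where the equality is \eqref{eq:iso} again.
\end{proof}

\subsection{Sampling of variations}
We let $B_N$ act on functions on $\Ad$ in the real variable.

\begin{proposition}\label{prop:var}
Let $p\in(1,\infty)$, $r>2$ and $\eps>0$. If $s\in\NN_0$ and $F$ is a test function with spectrum in $\RR^d\times\Sigma_s$, then
\[
\big\|\calV_r\big(B_{N_j}F:s(N_j)\ge s\big)\big\|_{L^p(\sigma)}\lesssim2^{\eps s}\|F\|_{L^p(\lambda)}.
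\]
\end{proposition}

\begin{proof}
As $\calV_r$ is non-increasing in $r$, we may assume that $1-2/r\le\eps\tau/4$. Put $g_j=B_{N_j}F$ and $W=\calV_r(g_j:j\in\NN_0)$. Lemma \ref{lem:cont}, applied for each $y\in\Zhat^d$, gives
\[
\|W\|_{L^p(\lambda)}\lesssim\|F\|_{L^p(\lambda)}.
\]
The spectrum of $g_j$ lies in $\{|\xi|\le N_j^{-1/2}\}\times\Sigma_s$. Write $Q=Q_s$ and cut the indices with $s(N_j)\ge s$ into two intervals: $I_1$, where $N_j\ge Q^2$, and $I_0$, where $N_j<Q^2$.

\smallskip
\noindent\textbf{Large cubes.}
Let $\Lambda(x,y)=\check\eta(x/Q)\one_{Q\Zhat^d}(y)$. Its Fourier transform is $\eta(Q\xi)\one_{\{q(\theta)\mid Q\}}$, so $g_j=\Lambda*g_j$ for $j\in I_1$. By Minkowski's inequality, $\calV_r(g_j:j\in I_1)\le|\Lambda|*W$ at every point.

We have $\|\Lambda\|_{L^1(\lambda)}=\|\check\eta\|_{L^1}$. Also $\sum_{n\in\ZZ^d}|\Lambda(n-a)|\lesssim1$ uniformly in $a\in\Ad$, because only one residue class of $n$ modulo $Q$ contributes. By Schur's test,
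\[
\|\calV_r(g_j:j\in I_1)\|_{L^p(\sigma)}\lesssim\|W\|_{L^p(\lambda)}.
\]

\smallskip
\noindent\textbf{Small cubes.}
Suppose $I_0$ is not empty. For $j\in I_0$ we have $j^\tau<2\log_2Q\le2s2^s\le4^s$, so $J=\#I_0\le1+4^{s/\tau}$. We also have $g_j=K_s*g_j$, since $N_j^{-1/2}\le2^{-s^3}$.

By the Marcinkiewicz--Zygmund theorem (see \cite[Theorem 1.8]{Tao}), a bounded linear map from $L^p(\lambda)$ to $L^p(\sigma)$ extends with the same norm to functions with values in a Hilbert space. We apply this to the map of Theorem \ref{thm:sampling}, the norm of Lemma \ref{lem:hilbert} and $g=(g_j:j\in I_0)$:
\begin{align*}
\|\calV_r(g)\|_{L^p(\sigma)}&\lesssim\big\|\|g\|_\calH\big\|_{L^p(\sigma)}\lesssim2^{\eps s/2}\big\|\|g\|_\calH\big\|_{L^p(\lambda)}\\
&\lesssim2^{\eps s/2}J^{1/2-1/r}\log(2J)\,\|W\|_{L^p(\lambda)}.
\end{align*}
Finally, $J^{1/2-1/r}\lesssim2^{\eps s/4}$ by our assumption on $r$, and $\log(2J)\lesssim s+1$.
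\end{proof}

\section{Variational theorem}\label{sec4}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Lemma \ref{lem:lift} it suffices to prove \eqref{eq:B} for $M_N$. By density and Fatou's lemma we may assume that $f:\ZZ^d\to\CC$ is finitely supported.

\smallskip
\noindent\textbf{Long variations.}
We first show that for every $\tau\in(0,1)$, $p\in(1,\infty)$ and $r>2$,
\begin{equation}\label{eq:long}
\big\|\calV_r(M_{N_j}f:j\in\NN_0)\big\|_{\ell^p}\lesssim\|f\|_{\ell^p}.
\end{equation}
Let $\mathcal G$ be the image of the Haar probability measure of $\Zhat^k$ under $y\mapsto(0,\calQ(y))$. It is a probability measure on $\Ad$ with $\widehat{\mathcal G}(\xi,\theta)=G(\theta)$. With $K_{-1}=0$, define
\[
U_s=K_s*(f\sigma),\qquad F_s=\mathcal G*(U_s-K_{s-1}*U_s).
\]
For $s\ge1$ we have $\eta(2^{(s-1)^3}\xi)=1$ on the support of $\eta(2^{s^3}\xi)$. Thus, for every $s\ge0$,
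\begin{equation}\label{eq:Fs}
\widehat{F_s}(\xi,\theta)=G(\theta)\one_{\Sigma_s\setminus\Sigma_{s-1}}(\theta)\,\eta\big(2^{s^3}\xi\big)\hat f(\xi+\theta).
\end{equation}
Theorem \ref{thm:sampling}, used twice, gives $\|F_s\|_{L^p(\lambda)}\lesssim2^{\eps s}\|f\|_{\ell^p}$ for all $p\in(1,\infty)$ and $\eps>0$. Outside $\Sigma_{s-1}$ we have $q(\theta)>2^{s-1}$, so Plancherel's theorem and Lemma \ref{lem:circle}(ii) give
\[
\|F_s\|_{L^2(\lambda)}\lesssim2^{-\delta s}\|U_s\|_{L^2(\lambda)}\lesssim2^{-\delta s/2}\|f\|_{\ell^2}.
\]
We apply the Riesz--Thorin theorem to the linear map $f\mapsto F_s$, with $\eps$ small. It follows that for each $p\in(1,\infty)$ there is $c_p>0$ with
\begin{equation}\label{eq:decay}
\|F_s\|_{L^p(\lambda)}\lesssim2^{-c_ps}\|f\|_{\ell^p}.
\end{equation}

If $s\le s(N)$, then $\eta(2^{s^3}\xi)=1$ on the support of $\Psi_N$. By \eqref{eq:Fs} and Fourier inversion, for $n\in\ZZ^d$,
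\begin{align*}
B_NF_s(n)&=\sum_{\theta\in\Sigma_s\setminus\Sigma_{s-1}}G(\theta)\int_{\RR^d}\Psi_N(\xi)\hat f(\xi+\theta)e\big(-n\cdot(\xi+\theta)\big)\,d\xi\\
&=\int_{[0,1]^d}\nu_N^s(\xi)\hat f(\xi)e(-n\cdot\xi)\,d\xi,
\end{align*}
where each class $\theta$ modulo $\ZZ^d$ is now counted once. Therefore, on $\ZZ^d$,
\begin{equation}\label{eq:decomp}
M_Nf=\sum_{s=0}^{s(N)}B_NF_s+E_Nf,
\end{equation}
where $E_N$ is the operator whose multiplier is estimated in Proposition \ref{prop:approx}. Proposition \ref{prop:var} with $\eps=c_p/2$ and \eqref{eq:decay} bound the main term:
\begin{equation}\label{eq:main}
\Big\|\calV_r\Big(\sum_{s=0}^{s(N_j)}B_{N_j}F_s:j\in\NN_0\Big)\Big\|_{\ell^p}
\le3\sum_{s\ge0}\big\|\calV_r\big(B_{N_j}F_s:s(N_j)\ge s\big)\big\|_{\ell^p}
\lesssim\|f\|_{\ell^p}.
\end{equation}

Since $M_N$ is a contraction, \eqref{eq:decomp} and \eqref{eq:main} show that the operators $E_{N_j}$ are bounded on each $\ell^p$, $1<p<\infty$, uniformly in $j$. Their norms on $\ell^2$ are $O(2^{-\delta s(N_j)})$ by Proposition \ref{prop:approx}. Interpolating, we find $c'_p>0$ with
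\[
\|E_{N_j}f\|_{\ell^p}\lesssim2^{-c'_ps(N_j)}\|f\|_{\ell^p}.
\]
This is summable in $j$, because $s(N_j)$ is comparable to $j^{\tau/3}$ for large $j$. Hence \eqref{eq:long} holds.

\smallskip
\noindent\textbf{Short variations.}
Fix $p$, let $u=\min\{p,2\}$, and choose $\tau$ so small that $u(1-\tau)>1$. Put
\[
S_j=\sum_{N_j\le N<N_{j+1}}|M_{N+1}f-M_Nf|.
\]
The kernel of $M_{N+1}-M_N$ has $\ell^1$ norm at most $2k/(N+1)$, so
\[
\|S_j\|_{\ell^p}\le2k\log(N_{j+1}/N_j)\|f\|_{\ell^p}\lesssim(j+1)^{\tau-1}\|f\|_{\ell^p}.
\]
For $N$ in the block $[N_j,N_{j+1})$ write $M_Nf=M_{N_j}f+b_N$. On this block both the supremum and the total variation of $(b_N)$ are at most $S_j$. Along an increasing sequence of indices, each block is entered and left at most once. Hence $\calV_r(b_N:N\in\NN)\lesssim(\sum_jS_j^r)^{1/r}$. Since $u\le r$ and $u\le p$, Minkowski's inequality yields
\[
\big\|\calV_r(b_N:N\in\NN)\big\|_{\ell^p}\lesssim\Big\|\Big(\sum_{j\ge0}S_j^u\Big)^{1/u}\Big\|_{\ell^p}
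\le\Big(\sum_{j\ge0}\|S_j\|_{\ell^p}^u\Big)^{1/u}\lesssim\|f\|_{\ell^p}.
\]
Together with \eqref{eq:long}, this proves \eqref{eq:B} for $M_N$, with a constant depending only on $p,r,k$ and $D$.
\end{proof}

\end{document}
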